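\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the Neumann eigenvalues in a domain with a narrow slit:\\
reduction to a regular perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gadyl'shin and Il'in on the complete
asymptotics of a simple Neumann eigenvalue, and of its eigenfunction, in a plane
domain with a slit of width $\eps$. The slit is opened by a map which is affine in
$\eps$ and conformal near the endpoints. This turns the problem into an analytic
perturbation in a fixed smooth domain. The outer and inner expansions are then two
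Taylor expansions of one function and need no matching. The proof also gives
pointwise estimates of the remainders and shows that the series for the eigenvalue
converges.

Bibliography: 11 titles.
\end{abstract}

\section*{Introduction}

Let a slit with parabolic ends shrink to a segment as its width $\eps$ tends to
zero. Gadyl'shin and Il'in \cite{GI} expanded a simple Neumann eigenvalue and its
eigenfunction to all orders in $\eps$, and found that the endpoints contribute to
the eigenvalue at order $\eps^2$. The Dirichlet condition had been treated in
\cite{Il,GID}. The proof in \cite{GI}, the only one known to us, uses matched
asymptotic expansions. It solves a chain of inner problems and a chain of outer
problems with growing singularities, matches them by induction, and justifies the
result by uniform resolvent estimates and a barrier function.

We replace these steps by one change of variables. The map
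$z\mapsto z+\ii\eps g\sqrt z$ takes the plane cut along the positive semiaxis
conformally onto the exterior of the parabola $x_2^2=\eps^2g^2x_1$. Its derivative
is unbounded, but it preserves the Dirichlet integral, and in the variable
$w=\sqrt z$ it is the polynomial $w^2+\ii\eps gw$. Using it near both endpoints, we
obtain a problem in a fixed smooth domain whose coefficients are smooth and depend
analytically on $\eps$, the value $\eps=0$ included. Only textbook facts about such
problems are needed afterwards. In particular, we do not use the theory of domains
with corners.

The ingredients have predecessors. Analytic perturbation theory after passing to a
fixed domain is classical; see \cite[Ch.~VII]{Ka}, and \cite{LL} for Lipschitz
deformations in the Neumann problem. Conformal reduction to a weighted eigenvalue
problem is used in \cite{BGU}, and elliptic coordinates around a slit of small
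length in \cite{HJ}. For small holes, analytic functions of the parameter replace
asymptotic series in the approach of Lanza de Cristoforis; see, e.g., \cite{DM}.
Removing the nonuniformity at a rounded edge by straining the coordinates is
Lighthill's idea \cite{Li}. Finally, the conformal map of the exterior of a parabola
already serves in \cite{GI} to solve the inner problems, and our use of Green's
formula in \S\,6 follows that paper.

\section{Statement of the problem and formulation of the results}

We keep the setting of \cite{GI}. The domain $\Omega\subset\mathbb R^2$ is bounded
and simply connected, has a $C^\infty$ boundary $\Gamma$, and contains the segment
with endpoints $O_-=(0,0)$, $O_+=(1,0)$. The slit is
\[
\omega_\eps=\{x:\ 0<x_1<1,\ \eps g_-(x_1)<x_2<\eps g_+(x_1)\},
\]
where $g_\pm\in C^\infty(0,1)$, $\pm g_\pm>0$, and, with positive constants
$g^-$, $g^+$, $t_0$,
\[
g_\pm(t)=\pm g^-t^{1/2}\quad(t<t_0),\qquad
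g_\pm(t)=\pm g^+(1-t)^{1/2}\quad(t>1-t_0).
\]
Put $\Omega_\eps=\Omega\setminus\overline\omega_\eps$ for $\eps>0$, and let
$\Omega_0$ be $\Omega$ cut along the closed segment. In $\overline\Omega_0$ the two
sides $x_2=\pm0$ of the cut are distinct. For $\eps\ge0$ we study weak solutions in
$H^1(\Omega_\eps)$ of
\begin{equation}\label{problem}
-\Delta\phi=\lambda\phi\quad\text{in }\Omega_\eps,\qquad
\partial_\nu\phi=0\quad\text{on }\partial\Omega_\eps .
\end{equation}
Let $\lambda^{(1)}_\eps\le\lambda^{(2)}_\eps\le\dots$ be the eigenvalues, repeated
according to multiplicity.

\begin{theorem}\label{th1}
For each $k$ we have $\lambda^{(k)}_\eps=\lambda^{(k)}_0+O(\eps)$ as $\eps\to0$.
\end{theorem}

Thus a simple eigenvalue $\lambda_0$ of the problem in $\Omega_0$ is the limit of
exactly one eigenvalue $\lambda_\eps$, which is simple for small $\eps$. Fix such a
$\lambda_0$ and a real eigenfunction $\phi_0$ with $(\phi_0,\phi_0)=1$, where
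$(u,v)=\int_{\Omega_0}uv\,dx$.

Identify $x$ with $z=x_1+\ii x_2$. Near the endpoints we use the coordinates
\[
z_-=z,\quad z_+=1-\bar z,\quad z_\pm=r_\pm e^{\ii\theta_\pm},\quad
w_\pm=r_\pm^{1/2}e^{\ii\theta_\pm/2},\quad 0\le\theta_\pm\le2\pi,
\]
and we put $r=\min(r_-,r_+)$. Choose $c\in(0,t_0/2)$ so that the discs $r_\pm\le2c$
are disjoint and lie in $\Omega$. Let $\chi(t)$ be a smooth function equal to $1$ for
$t\le c$ and to $0$ for $t\ge2c$. A function in
$C^\infty(\overline\Omega_0\setminus\{O_-,O_+\})$ is called \emph{regular} if near
$O_\pm$ it is a $C^\infty$ function of $w_\pm$ in the closed half-plane
$\im w_\pm\ge0$. We shall see that $\phi_0$ is regular and that, for some real
$d_\pm$,
\[
\phi_0(x)=\phi_0(O_\pm)+d_\pm r_\pm^{1/2}\cos(\theta_\pm/2)+O(r_\pm).
\]
On the cut a prime denotes $\partial/\partial x_1$, and we abbreviate
\[
\langle f\rangle=\int_0^1\bigl(g_+(x_1)f(x_1,+0)-g_-(x_1)f(x_1,-0)\bigr)\,dx_1 .
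\]
The first terms of the asymptotics are described by the problem
$\mathcal P(f;p,q)$:
\begin{equation}\label{P}
\begin{gathered}
-(\Delta+\lambda_0)u=f\quad\text{in }\Omega_0,\qquad
\partial_\nu u=0\quad\text{on }\Gamma,\\
\partial_{x_2}u=(g_\pm p')'+g_\pm q\quad\text{for }0<x_1<1,\ x_2=\pm0 .
\end{gathered}
\end{equation}
Lastly, let $\Pi=\{\xi=\xi_1+\ii\xi_2:\ \xi_1<\xi_2^2\}$. Square roots of complex
numbers are taken in the upper half-plane.

\begin{theorem}\label{th2}
{\rm a)} For small $\eps$ the eigenvalue is the sum of a convergent series,
\begin{equation}\label{series}
\lambda_\eps=\sum_{j=0}^\infty\eps^j\lambda_j .
\end{equation}

{\rm b)} There are an associated eigenfunction $\phi_\eps$ and functions
$\phi_j\in C^\infty(\overline\Omega_0\setminus\{O_-,O_+\})$,
$v_j^\pm\in C^\infty(\overline\Pi)$ such that, for every $N\ge0$, every multi-index
$\alpha$, small $\eps>0$ and $x\in\Omega_\eps$,
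\begin{align}
\Bigl|\partial_x^\alpha\Bigl(\phi_\eps-\sum_{j=0}^N\eps^j\phi_j\Bigr)\Bigr|
&\le C_{N,\alpha}\,\eps^{N+1}r^{-N/2-|\alpha|},\label{outer}\\
\Bigl|\partial_x^\alpha\Bigl(\phi_\eps-\sum_{j=0}^N\eps^j
v_j^\pm\Bigl(\frac{z_\pm}{(g^\pm\eps)^2}\Bigr)\Bigr)\Bigr|
&\le C_{N,\alpha}\,(r_\pm+\eps^2)^{(N+1)/2-|\alpha|}\quad(r_\pm\le c).\label{inner}
\end{align}

{\rm c)} The first coefficients are
\begin{align}
\lambda_1&=\bigl\langle\lambda_0\phi_0^2-(\phi_0')^2\bigr\rangle,\label{l1}\\
\lambda_2&=\frac\pi8\bigl((d_+g^+)^2+(d_-g^-)^2\bigr)+\widetilde\lambda,\qquad
\widetilde\lambda=\bigl\langle\lambda_1\phi_0^2+\lambda_0\phi_0\phi_1
-\phi_0'\phi_1'\bigr\rangle,\label{l2}\\
v_0^\pm&=\phi_0(O_\pm),\qquad
v_1^\pm(\xi)=d_\pm g^\pm\re\bigl(\xi-\tfrac14\bigr)^{1/2}+\phi_1(O_\pm),\label{v01}\\
\phi_2&=-\frac18\bigl(d_+(g^+)^2\psi_++d_-(g^-)^2\psi_-\bigr)+\widetilde\phi.
\label{f2}
\end{align}
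Here $\phi_1$, $\widetilde\phi$ and
$\psi_\pm-\chi(r_\pm)r_\pm^{-1/2}\cos(\theta_\pm/2)$ are regular, and so lie in
$H^1(\Omega_0)$. Further, $(\phi_1,\phi_0)=0$, and
\begin{align}
\phi_1\quad&\text{solves}\quad
\mathcal P(\lambda_1\phi_0;\ \phi_0,\ \lambda_0\phi_0),\label{P1}\\
\widetilde\phi\quad&\text{solves}\quad
\mathcal P(\lambda_1\phi_1+\widetilde\lambda\phi_0;\ \phi_1,\
\lambda_0\phi_1+\lambda_1\phi_0),\label{P2}\\
\psi_\pm\quad&\text{solves}\quad\mathcal P(-\pi d_\pm\phi_0;\ 0,\ 0).\label{P3}
\end{align}
At $O_\pm$ each of $\phi_0$, $\phi_1$, $\widetilde\phi$ has a termwise
differentiable asymptotic expansion $\sum_{k\ge0}r_\pm^{k/2}\Psi_k(\theta_\pm)$, in
which $\Psi_k$ is a combination of $\cos(j\theta_\pm/2)$ and $\sin(j\theta_\pm/2)$
with $0\le j\le k$, $j\equiv k\pmod4$.
\end{theorem}

In \cite{GI} the outer expansion is stated for $r\ge\eps$ and the inner one for
$r_\pm<2\eps$. In these regions the right-hand sides of (\ref{outer}) and
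(\ref{inner}) are $O(\eps^{(N+1)/2-|\alpha|})$. So Theorem~\ref{th2} contains the
main theorem of that paper, with the following two misprints corrected.

\begin{remark}
In the arXiv text of \cite{GI}, formula (1.8) has $+\frac18$ where (\ref{f2}) has
$-\frac18$. The minus sign is the one required by formulas (1.6), (4.6) and (4.10)
there. In formula (3.10) for $\widetilde\lambda$, one product $\phi_0\phi_1$ is
printed as $\phi_0\phi_0$.
\end{remark}

The change of variables is made in \S\,2, where it yields Theorem~\ref{th1}.
Part a) of Theorem~\ref{th2} is proved in \S\,3, part b) in \S\S\,4 and 5, and
part c) is completed in \S\,6.

\section{Passage to a fixed domain and proof of Theorem~\ref{th1}}

The Joukowski function $Z(\tau)=(\tau+1)^2/(4\tau)$ maps $|\tau|>1$ conformally onto
$\mathbb C\setminus[0,1]$. The preimage $D$ of $\Omega_0$ is a bounded domain with
smooth boundary, and we identify $\overline D$ with $\overline\Omega_0$. The upper
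and lower halves of the unit circle are the upper and lower sides of the cut, and
$\tau=\pm1$ are the points $O_\pm$. Since $Z$ and $1-Z$ have double zeros at $-1$
and $1$ respectively, $w_-$ and $\bar w_+$ are holomorphic local coordinates at
these points. Hence the regular functions are exactly the elements of
$C^\infty(\overline D)$.

Choose a complex-valued regular function $G$ which vanishes near $\Gamma$ and
satisfies
\[
G(x_1,\pm0)=g_\pm(x_1),\qquad G=g^-w_-\ \ (r_-\le2c),\qquad
G=g^+\bar w_+\ \ (r_+\le2c).
\]
These conditions are compatible because the ends of the slit are parabolic, so a
partition of unity provides such a $G$. Define
\[
F_\eps=Z+\ii\eps G:\ \overline D\to\mathbb C .
\]
Let $M_\eps$ be the real Jacobi matrix of $F_\eps$ with respect to $\tau$, and
$J_\eps=\det M_\eps$. For $r_\pm\le2c$ the map $F_\eps$ is holomorphic in $\tau$,
and it sends the point with coordinate $w_\pm=w$ to the point with coordinate
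\begin{equation}\label{tip}
z_\pm=w^2+\ii\eps g^\pm w .
\end{equation}

\begin{lemma}\label{diffeo}
For small $\eps>0$ the map $F_\eps$ is a diffeomorphism of $\overline D$ onto
$\overline\Omega_\eps$.
\end{lemma}

\begin{proof}
The derivative $2w+\ii\eps g^\pm$ of (\ref{tip}) has no zeros in $\im w\ge0$. For
$r\ge c$ the function $J_\eps=J_0+O(\eps)$ has a positive lower bound. Thus
$J_\eps>0$ on $\overline D$.

The map $F_\eps$ takes the outer boundary of $D$ onto $\Gamma$ and the unit circle
onto $\partial\omega_\eps$, in both cases bijectively and preserving the
counterclockwise direction. As $J_\eps>0$, the number of preimages of a point
$y\notin\partial\Omega_\eps$ is the winding number of $\Gamma$ about $y$ minus that
of $\partial\omega_\eps$. This is $1$ in $\Omega_\eps$ and $0$ outside
$\overline\Omega_\eps$. The open set $F_\eps(D)$ cannot meet $\partial\Omega_\eps$,
since it would then contain points outside $\overline\Omega_\eps$. So $F_\eps$ is a
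bijection with nonvanishing Jacobian.
\end{proof}

For $\eps\ge0$ the substitution $x=F_\eps(\tau)$ turns the Dirichlet form and the
scalar product of $L^2(\Omega_\eps)$ into the area integrals
\[
a_\eps(u,v)=\int_DA_\eps\nabla u\cdot\nabla v,\qquad
b_\eps(u,v)=\int_DJ_\eps uv,\qquad A_\eps=J_\eps(M_\eps^TM_\eps)^{-1}.
\]
We extend these forms bilinearly to complex functions.

\begin{lemma}\label{forms}
The coefficients $A_\eps$, $J_\eps$ extend to holomorphic functions of $\eps$ in a
disc about $0$ with values in $C^\infty(\overline D)$, and $A_0=I$. For small
$\eps\ge0$, composition with $F_\eps$ maps $H^1(\Omega_\eps)$ onto $H^1(D)$, and
{\rm(\ref{problem})} is equivalent to
\begin{equation}\label{fixed}
u\in H^1(D),\qquad a_\eps(u,v)=\lambda b_\eps(u,v)\quad\text{for all }v\in H^1(D).
\end{equation}
\end{lemma}

\begin{proof}
Both $M_\eps$ and $J_\eps$ are polynomials in $\eps$ with coefficients in
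$C^\infty(\overline D)$. For $r\ge c$ the matrix $M_0$ is invertible, so $A_\eps$ is
smooth and holomorphic there. For $r\le2c$ we have $A_\eps\equiv I$, because
$F_\eps$ is conformal. For the same reason $A_0=I$ everywhere.

It follows that the Dirichlet integrals of $\phi$ and $\phi\circ F_\eps$ are
comparable. On a bounded smooth domain, a locally integrable function with gradient
in $L^2$ lies in $L^2$ \cite[\S\,1.1.11]{Ma}. Hence $\phi\in H^1(\Omega_\eps)$
implies $\phi\circ F_\eps\in H^1(D)$. The converse holds since $J_\eps$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Lemma~\ref{forms} and the minimax principle,
\[
\frac1{1+\lambda_\eps^{(k)}}=\max_{\dim E=k}\ \min_{0\ne u\in E}\
\frac{b_\eps(u,u)}{a_\eps(u,u)+b_\eps(u,u)},
\]
where $E$ runs over subspaces of the real space $H^1(D)$. Since $J_0>0$ in $D$, the
Poincar\'e inequality shows that $a_0+b_0$ is coercive on $H^1(D)$. The forms
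$a_\eps-a_0$ and $b_\eps-b_0$ have norm $O(\eps)$. So the quotient differs from its
value at $\eps=0$ by $O(\eps)$, uniformly in $u$.
\end{proof}

\section{Regular perturbation theory}

\begin{lemma}\label{analytic}
In a disc about $\eps=0$, problem {\rm(\ref{fixed})} has a solution
$(\lambda(\eps),u_\eps)$ which is holomorphic with values in
$\mathbb C\times C^m(\overline D)$ for every $m$, is real for real $\eps$, and equals
$(\lambda_0,\phi_0)$ at $\eps=0$.
\end{lemma}

\begin{proof}
We solve the equations
\[
a_\eps(u,\cdot)-\lambda b_\eps(u,\cdot)=0\ \text{ in }H^1(D)^*,\qquad
b_0(u,\phi_0)=1 .
\]
The operator $Lu=a_0(u,\cdot)-\lambda_0b_0(u,\cdot)$ is a symmetric compact
perturbation of an isomorphism $H^1(D)\to H^1(D)^*$, and its kernel is spanned by
$\phi_0$. By the Fredholm alternative, its range consists of the functionals
vanishing at $\phi_0$. Since $b_0(\phi_0,\phi_0)=1$, the linearization of our
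equations at $(\lambda_0,\phi_0)$, $\eps=0$, namely
\[
(\mu,u)\mapsto\bigl(Lu-\mu b_0(\phi_0,\cdot),\ b_0(u,\phi_0)\bigr),
\]
is invertible. The holomorphic implicit function theorem gives a locally unique
solution, holomorphic with values in $\mathbb C\times H^1(D)$. By uniqueness it is
real for real $\eps$.

Shrink the disc so that $\|A_\eps-I\|\le\frac12$ on $\overline D$. By the
Lax--Milgram lemma and elliptic regularity in a smooth domain \cite[Ch.~4]{Mc},
\[
T_\eps u=\bigl(u-\operatorname{div}(A_\eps\nabla u),\
\nu\cdot A_\eps\nabla u|_{\partial D}\bigr)
\]
is an isomorphism of $H^{m+2}(D)$ onto $H^m(D)\times H^{m+1/2}(\partial D)$ for every
integer $m\ge0$. It is holomorphic in $\eps$, hence so is its inverse. Now
$u_\eps=T_\eps^{-1}\bigl((1+\lambda(\eps)J_\eps)u_\eps,0\bigr)$. By induction $u_\eps$
is holomorphic in every $H^m(D)$, and therefore in every $C^m(\overline D)$.
\end{proof}

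By Theorem~\ref{th1}, $\lambda(\eps)=\lambda_\eps$ for small $\eps>0$. This proves
(\ref{series}). As the eigenfunction we take
\[
\phi_\eps=u_\eps\circ F_\eps^{-1}.
\]

When working near one endpoint we drop its sign and write $O$, $g$, $d$, $z$ and
$w=w_1+\ii w_2$ for $O_\pm$, $g^\pm$, $d_\pm$, $z_\pm$ and $w_\pm$. Let $U(w,\eps)$ be
$u_\eps$ written in the coordinate $w$. It is a $C^\infty$ function of the three real
variables $w_1,w_2,\eps$ for $w_2\ge0$, $|w|^2\le2c$ and small $|\eps|$. Since
$A_\eps=I$ there, the boundary condition is
\begin{equation}\label{neumann}
\partial_{w_2}U=0\quad\text{for }w_2=0 .
\end{equation}
The function $\phi_0=U(\cdot,0)$ satisfies $\Delta_w\phi_0=-4\lambda_0|w|^2\phi_0$,
so its Taylor polynomial of degree two is harmonic. With (\ref{neumann}) this gives,
for some real $d$ and $\beta$,
\begin{equation}\label{taylor0}
\phi_0=\phi_0(O)+\re(dw+\beta w^2)+O(|w|^3).
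\end{equation}

\section{Inner expansion}

Put $\varrho=(r+\eps^2)^{1/2}$.

\begin{lemma}\label{local}
For small $\eps\ge0$ and $x\in\Omega_\eps$ with $r\le c$,
\begin{equation}\label{repr}
\phi_\eps(x)=U(W,\eps),\qquad
W=\Bigl(z-\frac{g^2\eps^2}4\Bigr)^{1/2}-\frac{\ii g\eps}2 .
\end{equation}
If $R(w,\eps)$ is smooth and $k+|\alpha|\ge1$, then at these points
\begin{equation}\label{chain}
\bigl|\partial_x^\alpha\partial_\eps^k[R(W,\eps)]\bigr|\le
C_{k,\alpha}\sum_{m=1}^{k+|\alpha|}\bigl|(\nabla^mR)(W,\eps)\bigr|\,
\varrho^{\,m-k-2|\alpha|},
\end{equation}
where $\nabla$ acts on all three variables of $R$.
\end{lemma}

\begin{proof}
Since $F_\eps-Z=O(\eps)$, the point $F_\eps^{-1}(x)$ lies in the region where
(\ref{tip}) holds. Its coordinate $W$ satisfies $W^2+\ii\eps gW=z$ and $\im W>0$,
which gives (\ref{repr}). Moreover,
\[
|z-g^2\eps^2/4|=|W+\ii g\eps/2|^2\ge g^2\eps^2/4 .
\]
By the triangle inequality the left-hand side is then also at least $r/2$, so it is
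comparable with $\varrho^2$. Both $W$ and $\eps$ are homogeneous of degree one under
$(z,\eps)\mapsto(s^2z,s\eps)$. Scaling to $\varrho=1$, where the radicand is
separated from zero, we see that their derivatives
$\partial_x^\alpha\partial_\eps^k$ are $O(\varrho^{1-k-2|\alpha|})$. The chain rule
now gives (\ref{chain}).
\end{proof}

Write Taylor's formula at $w=0$, $\eps=0$ as $U=\sum_{j\le N}Q_j+R_N$, where
$Q_j(w,\eps)$ is a homogeneous polynomial of degree $j$ in $w_1,w_2,\eps$. For
$z=(g\eps)^2\xi$ we have $W=\eps g\zeta$, where
$\zeta=(\xi-\frac14)^{1/2}-\frac\ii2$. Therefore
\[
Q_j(W,\eps)=\eps^jv_j(\xi),\qquad v_j(\xi):=Q_j(g\zeta,1).
\]
The functions $v_j$ are smooth on $\overline\Pi$, which does not meet the ray
$[\frac14,\infty)$. Since $|W|+\eps\le C\varrho$ and $\varrho$ is bounded,
$(\nabla^mR_N)(W,\eps)=O(\varrho^{N+1-m})$ for all $m\ge0$. Together with
(\ref{chain}) for $k=0$ this proves (\ref{inner}).

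By (\ref{taylor0}), $Q_0=\phi_0(O)$ and $Q_1=d\re w+\eps\,\partial_\eps U(0,0)$. Hence
\begin{equation}\label{v1}
v_0=\phi_0(O),\qquad
v_1=dg\re\bigl(\xi-\tfrac14\bigr)^{1/2}+\partial_\eps U(0,0).
\end{equation}

\section{Outer expansion}

By Lemma~\ref{diffeo} and the inverse function theorem,
$\Phi(x,t)=u_t(F_t^{-1}(x))$ is smooth in $(x,t)$ for small $t\ge0$ and
$x\in\Omega_t$. Set
\[
\phi_j(x)=\frac1{j!}\,\partial_t^j\Phi(x,0).
\]
By the chain rule, each derivative of $\Phi$ is a function of $(\tau,t)$, smooth for
$\tau\in\overline D$, divided by a power of $J_t(\tau)$ and evaluated at
$\tau=F_t^{-1}(x)$. Hence $\phi_j\in C^\infty(\overline\Omega_0\setminus\{O_-,O_+\})$,
and each derivative of $\Phi$ is bounded for $r\ge c$. For $r\le c$ we apply
(\ref{chain}) with $R=U$ and $k=N+1$; the largest power on the right is the one with
$m=1$. In both regions we obtain
\[
|\partial_x^\alpha\partial_t^{N+1}\Phi(x,t)|\le Cr^{-N/2-|\alpha|}.
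\]
The slits increase with the parameter, so a point $x\in\Omega_\eps$ belongs to
$\Omega_t$ for all $t\in[0,\eps]$. Taylor's formula on this interval gives
(\ref{outer}).

\begin{lemma}\label{sing}
The function $\phi_1$ is regular, and {\rm(\ref{v01})} holds. Near each endpoint the
function $\phi_2+\frac18dg^2\re w^{-1}$ has bounded gradient with respect to $w$.
\end{lemma}

\begin{proof}
For fixed $z=w^2$ we have $W=w-\ii g\eps/2-g^2\eps^2/(8w)+O(\eps^4)$. Put
$X=\partial_\eps-\frac g2\partial_{w_2}$. Expanding (\ref{repr}) in $\eps$, we find
\begin{equation}\label{phi12}
\phi_1=(XU)(w,0),\qquad
\phi_2=\frac12(X^2U)(w,0)
-\frac{g^2}8\re\frac{(\partial_{w_1}-\ii\partial_{w_2})\phi_0}{w}.
\end{equation}
So $\phi_1$ is regular, and $\phi_1(O)=\partial_\eps U(0,0)$ by (\ref{neumann}). This
turns (\ref{v1}) into (\ref{v01}). By (\ref{taylor0}), the last numerator in
(\ref{phi12}) is $d+2\beta w+h$, where $h$ is smooth and $O(|w|^2)$. It remains to
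note that $h/w$ has bounded gradient.
\end{proof}

So far we have used only the properties of $u_\eps$ stated in Lemma~\ref{analytic}.
They survive multiplication of $u_\eps$ by $1-\eps(\phi_1,\phi_0)$. We may therefore
assume that $(\phi_1,\phi_0)=0$.

\section{The first and second terms of the asymptotics}

Estimate (\ref{outer}) includes derivatives and extends by continuity to the
boundary away from the endpoints. So we may substitute the outer expansion in
(\ref{problem}). This gives $-\Delta\phi_n=\sum_{j\le n}\lambda_j\phi_{n-j}$ in
$\Omega_0$ and $\partial_\nu\phi_n=0$ on $\Gamma$. On the slit the boundary condition
is $\partial_{x_2}\phi_\eps=\eps g_\pm'\partial_{x_1}\phi_\eps$ at
$x_2=\eps g_\pm(x_1)$. Its terms of orders $\eps$ and $\eps^2$ give, at $x_2=\pm0$,
\begin{align*}
\partial_{x_2}\phi_1&=g_\pm'\phi_0'-g_\pm\partial_{x_2}^2\phi_0,\\
\partial_{x_2}\phi_2&=g_\pm'\phi_1'-g_\pm\partial_{x_2}^2\phi_1
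+g_\pm g_\pm'\partial_{x_2}\phi_0'-\tfrac12g_\pm^2\partial_{x_2}^3\phi_0 .
\end{align*}
This is the form in which the conditions appear in \cite{GI}. The last two terms
vanish, because $\partial_{x_2}\phi_0=0$ on the cut and
$\partial_{x_2}^3\phi_0=-(\partial_{x_1}^2+\lambda_0)\partial_{x_2}\phi_0$.
Eliminating $\partial_{x_2}^2$ by the differential equations, we obtain (\ref{P1})
and
\begin{equation}\label{P2true}
\phi_2\quad\text{solves}\quad
\mathcal P(\lambda_1\phi_1+\lambda_2\phi_0;\ \phi_1,\ \lambda_0\phi_1+\lambda_1\phi_0).
\end{equation}

\begin{lemma}\label{solv}
Let $J_0f$, $p$ and $q$ be regular. Then $\mathcal P(f;p,q)$ has a regular solution
if and only if $(f,\phi_0)=\langle q\phi_0-p'\phi_0'\rangle$.
\end{lemma}

\begin{proof}
On the cut $G=g_\pm$. The function $Gp'$ is smooth on the whole circle $|\tau|=1$,
since near $O_\pm$ it equals $\mp\frac12g^\pm\partial_{w_1}p$. By conformal
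invariance of the flux, (\ref{P}) is thus a Neumann problem in $D$ with smooth data.
Its weak form is
\[
(Lu)(v)=\int_DJ_0fv+\oint_{|\tau|=1}v\,\bigl(\mathrm d(Gp')+Gq\,\mathrm dx_1\bigr),
\]
where the circle is run counterclockwise, so that $x_1$ decreases along the upper
side. Weak solutions are smooth on $\overline D$. One exists exactly when the
right-hand side vanishes for $v=\phi_0$. Integration by parts along the circle shows
that this value is $(f,\phi_0)-\langle q\phi_0-p'\phi_0'\rangle$.
\end{proof}

\begin{lemma}\label{psi}
Problem {\rm(\ref{P3})} has a solution $\psi_\pm$ which differs from
$s_\pm=\chi(r_\pm)\re w_\pm^{-1}$ by a regular function.
\end{lemma}

\begin{proof}
We drop the signs. The function $s=\chi(r)r^{-1/2}\cos(\theta/2)$ satisfies the
homogeneous Neumann condition away from $O$. Near $O$ it is harmonic, $J_0$ is a
smooth multiple of $|w|^2$, and $|w|^2s=\re w$. Hence $J_0(\Delta+\lambda_0)s$ is
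regular. By Lemma~\ref{solv}, the problem
$\mathcal P((\Delta+\lambda_0)s+\mu\phi_0;0,0)$ has a regular solution for a suitable
constant $\mu$. Adding $s$ to it, we get a solution $\psi$ of
$\mathcal P(\mu\phi_0;0,0)$.

Apply Green's formula to $\psi$ and $\phi_0$ in $D$ with the half-disc $|w|\le\sigma$
removed. Writing $w=\sigma e^{\ii\vartheta}$ and using (\ref{taylor0}), we obtain
\begin{align*}
\mu&=\lim_{\sigma\to0}\int_0^\pi
(\phi_0\,\partial_\sigma\psi-\psi\,\partial_\sigma\phi_0)\,\sigma\,\mathrm d\vartheta\\
&=-\lim_{\sigma\to0}\int_0^\pi\bigl(\sigma^{-1}\phi_0(O)\cos\vartheta
+2d\cos^2\vartheta+O(\sigma)\bigr)\,\mathrm d\vartheta=-\pi d .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th2}]
Since $\phi_1$ is a regular solution of (\ref{P1}), Lemma~\ref{solv} gives
(\ref{l1}). Since $(\phi_1,\phi_0)=0$, the same lemma shows that (\ref{P2}) has a
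regular solution $\widetilde\phi$ for the value $\widetilde\lambda$ in (\ref{l2}). Put
\begin{align*}
u&=\phi_2-\widetilde\phi+\frac18\bigl(d_+(g^+)^2\psi_++d_-(g^-)^2\psi_-\bigr),\\
\mu&=\lambda_2-\widetilde\lambda-\frac\pi8\bigl((d_+g^+)^2+(d_-g^-)^2\bigr).
\end{align*}
By (\ref{P2}), (\ref{P3}) and (\ref{P2true}), $u$ solves $\mathcal P(\mu\phi_0;0,0)$.
By Lemmas~\ref{sing} and~\ref{psi}, its gradient in $D$ is bounded. So $u\in H^1(D)$,
and small arcs about $\tau=\pm1$ contribute nothing to Green's formula in the limit.
Thus $Lu=\mu b_0(\phi_0,\cdot)$. Evaluating at $\phi_0$ gives $\mu=0$, which is
(\ref{l2}). Then $u$ is a multiple of $\phi_0$. Adding it to $\widetilde\phi$
preserves (\ref{P2}) and gives (\ref{f2}).

It remains to describe the expansions of $\phi_0$, $\phi_1$, $\widetilde\phi$ at an
endpoint. These functions are regular, so they have differentiable Taylor expansions
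in the monomials $w^m\bar w^n=r^{(m+n)/2}e^{\ii(m-n)\theta/2}$. Their linear span is
invariant under $\Delta=\Delta_x$, so every power of $\Delta$ takes them to regular
functions. Now
\[
\Delta(w^m\bar w^n)=mn\,w^{m-2}\bar w^{n-2}.
\]
If $\min(m,n)=2l-1$, then $\Delta^l$ turns $w^m\bar w^n$ into a nonzero monomial with
an exponent $-1$. No other term can cancel it, and it cannot occur in the expansion
of a regular function. Hence only monomials with even $\min(m,n)$ are present. For
$k=m+n$ and $j=|m-n|$ this says that $j\equiv k\pmod4$.
\end{proof}

\section{Concluding remarks}

The last term of $\phi_2$ in (\ref{phi12}) equals $-\frac14g^2\partial_{x_1}\phi_0$ at
the left endpoint. It therefore describes a translation of $\phi_0$ through the
distance $g^2\eps^2/4$, from the vertex of the parabola to its focus. This is
Lighthill's shift by half the radius of curvature of the edge \cite{Li}. It accounts
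for the difference $\lambda_2-\widetilde\lambda$ found in \cite{GI}, which a formal
expansion with coefficients in $H^1(\Omega_0)$ misses.

The higher coefficients $\phi_j$, $v_j^\pm$ were obtained without solving any problems
in classes of singular or growing functions. They do satisfy the usual recursive
boundary value problems, as one sees by substituting (\ref{outer}) and (\ref{inner})
in (\ref{problem}). Convergence is asserted only for the series of $\lambda_\eps$ and
of $\phi_\eps\circ F_\eps$, not for the outer and inner series.

\end{document}
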